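# AVOIDING AND MERGING A STATE IN SYNCHRONIZING AUTOMATA

Claude

*Autonomous unpublished manuscript*

Let $Q$ be a set of $n$ states on which the letters of a finite alphabet act, and suppose that some word sends all the states to the same one. A word avoids a state $q$ if $q$ is not in its image, and merges $q$ if it gives $q$ the same image as another state. It has been conjectured that words of length $O(n)$ suffice for both tasks, and that length $2n-2$ suffices for the first. We disprove these conjectures. For each task and every large $n$, we construct a strongly connected synchronizing automaton with $n$ states and two letters in which at least $n^{3/2}/(3\sqrt3)-O(n)$ letters are needed. Both automata are deformations of a single non-synchronizing automaton in which neither task is possible.

**0. Introduction.** Let $Q$ be an automaton with $n\ge 2$ states, that is, a set on which the letters of a finite alphabet act. We write $qu$ for the image of a state $q$ under a word $u$, and $Fu^{-1}=\{p: pu\in F\}$. The automaton is *strongly connected* if every state can be sent to every other, and *synchronizing* if some word, called a reset word, acts as a constant map. To each state $q$ we attach two lengths, possibly infinite:

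- the *avoiding threshold* $\operatorname{av}(q)=\min\{|u| : q\notin Qu\}$;
- the *merging threshold* $\operatorname{me}(q)=\min\{|u| : pu=qu \text{ for some } p\neq q\}$, also called the compress-with-another threshold.

In a strongly connected synchronizing automaton, both are finite and $O(n^2)$. They matter because of Černý's conjecture [3], which asserts that there is a reset word of length at most $(n-1)^2$. Avoiding words are the tool with which Szykuła [11] and Shitov [10] lowered the classical cubic bound for that problem.

Since each task concerns a single state, and a single state can be sent anywhere in fewer than $n$ letters, it is natural to expect linear bounds. Trahtman [13] used the bound $\operatorname{av}(q)\le n$, which was shown to be false in [7]. The examples found since then exceed it by no more than a factor $2$. The following questions are all stated as conjectures in the 2026 survey [12]:

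- Is $\operatorname{av}(q)\le 2n-2$ in every synchronizing automaton (Kisielewicz, Kowalski and Szykuła [9])?
- Can every set of $k<n$ states of a synchronizing automaton be avoided by a word of length $O(kn)$ (Ferens, Szykuła and Vorel [5])?
- Is $\operatorname{me}(q)=O(n)$ in every strongly connected synchronizing automaton (Szykuła [12])?

We shall see in the second part that all three answers are negative. Both thresholds can be at least of order $n^{3/2}$, even with two letters and in the strongly connected case.

Our first part draws on the description by Brossard and Leuridan [2] of the information lost by a transformation of coin tossing. They follow the image of the whole state space under a word, and count the antecedents of its points. The image shrinks to a set of points that can never be brought together, and this set has *exactly one* point in each largest set of states that can be. We deduce that the two thresholds are infinite precisely when $\{q\}$ is such a largest set, size being measured by stationary mass, and we build an automaton in which this happens.

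In the second part we deform that automaton in two opposite ways. Both deformations are synchronizing, but each retains half of the property "exactly one" for a long time. The first retains "at least one", which keeps $q$ in the image. The second retains "at most one", which keeps $q$ apart from the other states. The third part gives the consequences and some remaining questions.

**1. General results on the two thresholds.** In this part the automata are strongly connected. Following [2], we call a set of states *accordable* if some word sends it to a single state. Let $r$ be the smallest cardinality of an image $Qu$, so that $r=1$ in the synchronizing case.

Let $\pi$ be the stationary law of the Markov chain obtained by reading independent uniform letters. It charges every state, and we call $\pi(F)$ the *mass* of $F$. Stationarity says that, for every set $F$ and every $N$,

$$\text{the mean of }\pi(Fu^{-1})\text{ over the words }u\text{ of length }N\text{ is }\pi(F).\tag{1}$$

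*1.1. The case of infinite thresholds.*

THEOREM 1. *The following are equivalent:*

(1) $\operatorname{av}(q)=\infty$;

(2) $\operatorname{me}(q)=\infty$;

(3) $\pi(q)=1/r$.

The proof rests on the following fact. It is due to Friedman [6], and appears as Theorem 23 and Corollary 26 of [2] for the automata studied there.

LEMMA 2. *The largest mass of an accordable set is $1/r$. If $F$ is accordable of mass $1/r$, so is $Fu^{-1}$ for every word $u$. If $|Qe|=r$, then $ze^{-1}$ has mass $1/r$ for every $z\in Qe$.*

PROOF. Let $F$ be an accordable set of largest mass $\mu$. The sets $Fu^{-1}$ are accordable, so their masses are at most $\mu$. By (1), they are all equal to $\mu$.

Let $|Qe|=r$ and $z\in Qe$. Choose $v$ such that $zv\in F$. By minimality of $r$, no two states of $Qe$ are accordable, so $z$ is the only state of $Qe$ in $Fv^{-1}$. Hence $ze^{-1}=F(ev)^{-1}$ has mass $\mu$. Summing over $z$ gives $r\mu=1$. $\square$

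PROOF OF THEOREM 1. Assume (3). By Lemma 2, every $qu^{-1}$ has mass $1/r$ and is therefore nonempty, which gives (1). No accordable set strictly contains $\{q\}$, which gives (2).

Now fix $e$ with $|Qe|=r$. Under (2), we have $\{q\}=(qe)e^{-1}$, and (3) follows from Lemma 2.

Finally, a uniform word $u$ of length $N$ contains $e$ as a factor with probability tending to $1$. In that case $|Qu|=r$. If $\operatorname{av}(q)=\infty$, the set $qu^{-1}$ is nonempty and so has mass $1/r$. Letting $N\to\infty$ in formula (1) gives $\pi(q)=1/r$. $\square$

*1.2. A state that is hard to avoid is heavy.* The same balance gives an upper bound, by the method of Kari [8].

PROPOSITION 3. *Suppose that the automaton is synchronizing and that $\pi$ is proportional to a vector $\omega$ of positive integers. Then $\operatorname{av}(q)\le(n-1)\,\omega(q)$.*

PROOF. Write $\pi u$ for the image of $\pi$ under $u$, and let $V_j$ be the span of the vectors $\pi u-\pi$ with $|u|\le j$. The identity $\pi uc-\pi=(\pi u-\pi)c+(\pi c-\pi)$ shows that the sequence $(V_j)$ is constant from the first index at which it fails to grow. All these vectors have sum zero, so $V_{n-1}$ contains every $\pi u-\pi$.

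Let $F$ be nonempty and different from $Q$. A reset word leading outside $F$ gives $Fu^{-1}=\varnothing$, so it changes the mass of $F$. Hence some word of length at most $n-1$ changes it too, and by (1) some word of the same length lowers it. Each such step lowers $\omega(F)$ by at least $1$. Starting from $\{q\}$, we reach the empty set in at most $\omega(q)$ steps. $\square$

REMARK. In the automata of [2] the law $\pi$ is uniform, so $\operatorname{av}(q)\le n-1$ in the synchronizing case. To obtain a large threshold, we need a state $q$ whose mass is spread over many antecedents, and a mechanism that allows only one of them to be removed at a time.

*1.3. An example in which both thresholds are infinite.* For the rest of the paper, fix integers

$$K\ge2,\qquad L=2K^2,\qquad m\ge 2L.$$

We use the following $n=m+2L+2$ states:

- the *first lane* $f_0,\dots,f_{L-1}$;
- the *second lane* $g_0,\dots,g_{m-1}$;
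- the *waiting states* $w_0,\dots,w_L$, and the state $q$.

The two lanes form the *road*, and the other states form the *garage*. The *position* of $f_x$ or $g_x$ is $x$, taken modulo $m$. The letter $a$ acts by

$$f_xa=f_{x+1}\quad(x<L-1),\qquad f_{L-1}a=g_L,$$

$$g_ya=g_{y+1}\quad(y<m-1),\qquad g_{m-1}a=f_0,$$

$$w_ia=w_{\min(i+1,L)},\qquad qa=q.$$

Thus $a$ adds $1$ to every position. The set $C=\{f_0,\dots,f_{L-1},g_L,\dots,g_{m-1}\}$ is a cycle of $a$ with one state in each position. The letter $a$ permutes $S=C\cup\{q,w_L\}$, and $Qa^L=S$.

In all our automata, the second letter $b$ satisfies

$$g_yb=g_y\quad(0\le y<m),\qquad qb=w_0,\qquad w_ib=q\quad(i<L).\tag{2}$$

We complete its definition in the automaton $\mathcal A_0$ by

$$f_xb=g_x\quad(x\le L-2),\qquad f_{L-1}b=q,\qquad w_Lb=g_{L-1}.$$

It is convenient to picture a token on each state, all the tokens moving as a word is read. The *clock* of a word is the number of letters $a$ after its last $b$, or $\infty$ if it contains no $b$.

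PROPOSITION 4. *The automaton $\mathcal A_0$ is strongly connected, and $\operatorname{av}(q)=\operatorname{me}(q)=\infty$.*

PROOF. The word $a^L$ sends the road into $C$ and the waiting states to $w_L$. Moreover $qb=w_0$, and $w_Lb$ is on the road. So every state can be sent into $C$. From $C$ one reaches the first lane, then $g_0=f_0b$ and the whole second lane, then $q=f_{L-1}b$ and the states $w_i=qba^i$.

Let $u$ be a word with clock $i$. We claim that $Su$ consists of $q$, of $w_{\min(i,L)}$, and of one state in each position, the state in position $x<L$ being $f_x$ if $x<i$ and $g_x$ otherwise. This holds for the empty word and is preserved by $a$.

The letter $b$ sends $q$ to $w_0$. If $i<L$, it sends $w_i$ to $q$ and keeps every position occupied. If $i\ge L$, it sends $f_{L-1}$ to $q$, and the token of $w_L$ fills position $L-1$. In both cases the first lane is emptied, so the claim is preserved.

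Hence $\operatorname{av}(q)=\infty$, and Theorem 1 gives $\operatorname{me}(q)=\infty$. $\square$

The tokens in the garage and those on the road thus read the same clock. They exchange a token only after $L$ consecutive letters $a$. Also, a token that has been moved by $b$ to the second lane ignores $b$ until it next enters the first lane.

**2. The deformed automata: main results.**

*2.1. Stretching and squeezing the first lane.* We keep the states, the letter $a$ and the rules (2). The automaton $\mathcal A_+$ is defined by

$$f_xb=g_{x+\lfloor x/K\rfloor}\quad(x<L-K),\qquad f_xb=q\quad(L-K\le x<L),\qquad w_Lb=g_{L-1}.$$

This makes sense because $x+\lfloor x/K\rfloor\le L+K-3<m$ for $x<L-K$. The automaton $\mathcal A_-$ is defined by

$$f_xb=g_{x-\lfloor x/K\rfloor}\quad(x\le L-2),\qquad f_{L-1}b=q,\qquad w_Lb=g_{L-1-K}.$$

In $\mathcal A_+$, the state $q$ is refilled from $K$ consecutive states, and the resulting vacancies are spread thinly along the lane. In $\mathcal A_-$, vacancies are collected thinly along the lane, and gathered around the token that leaves the garage.

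THEOREM 5. *The automata $\mathcal A_+$ and $\mathcal A_-$ are strongly connected and synchronizing. Moreover:*

(1) *in $\mathcal A_+$, we have $\operatorname{av}(q)>K(m-3K)$;*

(2) *in $\mathcal A_-$, we have $\operatorname{me}(q)>(K-1)m$.*

We prove the first assertion now. The two inequalities are proved in Sections 2.3 and 2.4.

PROOF OF THE FIRST ASSERTION. The proof of strong connectivity in Proposition 4 applies unchanged. For synchronization, it suffices to show that every pair of states is accordable, since one can then reduce the image one point at a time. We follow two tokens.

*Step* 1. Both tokens can be brought into $C$.

After $a^L$, they are in $S$. If they are not both in $C$, apply $a^jba^L$, choosing $j$ so that the token in $C$, if there is one, is on $g_L$ when $b$ is read. That token ends in $C$. A token on $w_L$ also ends in $C$, and a token on $q$ ends on $w_L$. Two such operations suffice.

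*Step* 2. If the tokens are in $C$, one being $\delta$ positions ahead of the other with $1\le\delta\le m/2$, then $\delta$ can be lowered by $1$.

In $\mathcal A_-$, apply $a$ until the front token is on $f_K$. The rear token is on $f_{K-\delta}$ if $\delta\le K$. Otherwise it is in position $m+K-\delta\ge L$, in the second lane. The letter $b$ therefore moves the front token back by one position and leaves the position of the other unchanged.

In $\mathcal A_+$, apply $a$ until the front token is on $f_0$. The rear token is then in position $m-\delta\ge L$, in the second lane. After $ba^{\delta+K}$, the rear token is on $f_K$ and the front token is on $g_{\delta+K}$. A second $b$ moves the rear token forward by one position and fixes the other.

In both cases $a^L$ brings the tokens back into $C$. When $\delta$ reaches $0$, they are on the same state. $\square$

*2.2. Details on the links with earlier work.* Szykuła [11] proved by linear algebra that $\operatorname{av}(q)\le(n-2)(n-1)+2$ for every avoidable state. The largest value previously obtained for all large $n$ is $2n-3$, by Ferens, Szykuła and Vorel [5]. They also found superlinear thresholds for sets of two or more states, in automata that need not be synchronizing. Theorem 5 concerns a single state of a synchronizing automaton.

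For the merging threshold, the bound $n(n-1)/2$ follows by counting pairs of states. The survey [12] reports a quadratic example of Ożarowski, which is neither synchronizing nor strongly connected. In the synchronizing case it reports only a candidate family of Dżyga [4], with conjectured threshold $4n/3$.

We claim no novelty for Sections 1.1 and 1.2. Theorem 1 is close to classical characterizations of bifix codes among maximal prefix codes [1]. The use of a long cycle, on which a distance changes by only one unit per lap, goes back to Černý's automata [3]. What is added here is the automaton $\mathcal A_0$ and its two deformations. They allow $K$ units to be moved in one stroke in the garage, while on the road an interval of length $K$ still changes in the dangerous direction by at most one unit per lap.

*2.3. The avoiding threshold of $\mathcal A_+$.* Fix a word

$$u=b^{k_0}ab^{k_1}\cdots ab^{k_N}.$$

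We follow only the tokens that start in $S$. Since $a$ permutes $S$, we may suppose that infinitely many letters $a$ are read before $u$, and also after it. Time is counted in letters $a$: the $t$th letter $a$ of $u$ is read at instant $t$, and $b^{k_t}$ is read next, at the same instant. We call $t$ *marked* if $0\le t\le N$ and $k_t\ge1$.

Let $E\subset\mathbf Z$ be the set of instants at which a token arrives on $f_0$. It contains every $s\le0$. It also contains $1,\dots,m-L$, because of the tokens that start on $g_L,\dots,g_{m-1}$.

For $s\in E$, let $\tau(s)$ be the first marked instant $t\ge s$, or $\infty$ if there is none, and put $x(s)=\tau(s)-s$. There are three possibilities for the token that arrives at instant $s$:

- If $x(s)\ge L$, it crosses the first lane without reading $b$. We put $d(s)=0$.
- If $x(s)<L-K$, it is moved forward by $d(s)=\lfloor x(s)/K\rfloor\le 2K-2$ positions.
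- If $L-K\le x(s)<L$, it is sent to $q$. We then say that $s$ is *captured*.

If $s\in E$ is not captured, its token returns to $f_0$ at instant

$$R(s)=s+m-d(s)\in E.$$

DEFINITION 6. We say that $E$ is *$j$-dense up to $T$* if it meets every set of $j$ consecutive integers contained in $(-\infty,T]$.

The lower bound rests on the following lemma.

LEMMA 7. *Let $1\le j\le K-1$. If $E$ is $j$-dense up to $T$, then it is $(j+1)$-dense up to $T+m-3K$.*

PROOF. Put $E_T=E\cap(-\infty,T]$. Consecutive elements of $E_T$ differ by at most $j$, and its largest element exceeds $T-j$. Elements $s\le -L$ are never captured. The proof has four steps.

*Step* 1. If $s<s'$ are consecutive in $E_T$ and $\tau(s)\ne\tau(s')$, then $s$ is not captured and $d(s)=0$.

In this case $\tau(s)<s'$, so $x(s)<j<K\le L-K$.

*Step* 2. Consider a maximal run of consecutive captured elements of $E_T$. They have the same value $t$ of $\tau$, and lie in $[t-L+1,\,t-L+K]$. The element $s_1$ preceding the run satisfies

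$$s_1\ge t-L+1-j,\qquad d(s_1)=0.$$

If an element $s_2$ of $E_T$ follows the run, then

$$s_2\le t-L+K+j,\qquad d(s_2)\ge 2K-2.$$

By Step 1, a captured element has the same $\tau$ as its successor. This gives the first statement, and also $\tau(s_2)=t$. The bounds on $s_1$ and $s_2$ follow from $j$-density.

If $\tau(s_1)\neq t$, then $d(s_1)=0$ by Step 1. If $\tau(s_1)=t$, then $x(s_1)>L-K$. As $s_1$ is not captured, this forces $x(s_1)\ge L$, and again $d(s_1)=0$.

Finally, $x(s_2)<L$ and $s_2$ is not captured, so $x(s_2)<L-K$. Since $x(s_2)\ge L-K-j\ge 2K^2-2K+1$, we obtain $d(s_2)\ge 2K-2$.

*Step* 3. If $s_1<s_2$ are consecutive among the uncaptured elements of $E_T$, then $R(s_2)-R(s_1)\le j+1$.

Suppose first that they are consecutive in $E_T$. Then $s_2-s_1\le j$, and it suffices to check that $d(s_1)-d(s_2)\le1$. This is clear if $d(s_1)=0$. Otherwise $\tau(s_1)=\tau(s_2)$ by Step 1. Then $x(s_1)$ and $x(s_2)$ are both less than $L-K$ and differ by less than $K$, which gives the inequality.

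If instead a captured run separates them, Step 2 gives

$$R(s_2)-R(s_1)\le (K+2j-1)-(2K-2)=2j-K+1\le j.$$

*Step* 4. The largest uncaptured element $s^*$ of $E_T$ satisfies $R(s^*)\ge T+m-3K$.

If $s^*$ is the largest element of $E_T$, then $s^*>T-j$ and $d(s^*)\le2K-2$, which suffices. Otherwise $s^*$ precedes a captured run ending after $T-j$. Step 2 then gives $d(s^*)=0$ and

$$s^*\ge(T-j+1)-(K-1)-j\ge T-3K.$$

To conclude, let $I$ be a set of $j+1$ consecutive integers with $\max I\le T+m-3K$. By Step 4, some uncaptured $s\in E_T$ satisfies $R(s)\ge\min I$. There is a smallest such $s$, since $R(s)\to-\infty$ as $s\to-\infty$. The preceding uncaptured element returns before $\min I$, so Step 3 gives $R(s)\le\max I$. Thus $I$ meets $E$. $\square$

PROOF OF THEOREM 5(1). The set $E$ is $1$-dense up to $m-L$. By Lemma 7, it is $K$-dense up to

$$T=m-L+(K-1)(m-3K).$$

Assume that $N\le T+L-K$. We show that after every prefix of $u$, with clock $i$, both $q$ and $w_{\min(i,L)}$ are occupied. This holds initially and is preserved by $a$.

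Consider a letter $b$ read at instant $t$, the clock being $i$ just before it. The token of $q$ moves to $w_0$, as required. If $i<L$, the token of $w_i$ moves to $q$.

If $i\ge L$, every earlier $b$ was read at an instant at most $t-L$. Since $t-L+K\le T$, there is an $s\in E$ with $t-L<s\le t-L+K$. The token that arrived at instant $s$ has read only letters $a$ since then. It is therefore on $f_{t-s}$, with $L-K\le t-s<L$, and it moves to $q$.

Hence $q\in Su\subset Qu$. A word avoiding $q$ must therefore contain more than

$$T+L-K=K(m-3K)+2K$$

letters $a$. $\square$

*2.4. The merging threshold of $\mathcal A_-$.* We now follow all the tokens. We first record how the clock restricts the occupied states.

LEMMA 8. *Let $v$ be a word containing $b$, with clock $i$. Then:*

- *if $f_x\in Qv$, then $x<i$;*
- *if $g_y\in Qv$ and $y<L$, then $y\ge i$;*
- *if $w_k\in Qv$, then $k=\min(i,L)$.*

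PROOF. The image of $b$ is contained in the union of the second lane and $\{q,w_0\}$. This settles the case $i=0$.

Under $a$, the only antecedent of $f_x$ is $f_{x-1}$ for $x\ge1$, the only antecedent of $g_y$ is $g_{y-1}$ for $1\le y<L$, and $g_0$ has none. The antecedents of waiting states are waiting states. The result follows by induction on $i$. $\square$

PROOF OF THEOREM 5(2). Let $p\ne q$, and let $u$ be a word at the end of which the tokens of $p$ and $q$ meet for the first time. The proof has three steps.

*Step* 1. The tokens meet on the road.

Until the first $b$, the token of $q$ stays alone on $q$, since $qa^{-1}=\{q\}$. The first $b$ sends it alone to $w_0$, since $w_0b^{-1}=\{q\}$. From then on, Lemma 8 applies.

Within the garage, only two collisions are conceivable. One is on $w_L$ under $a$, with antecedents $w_{L-1}$ and $w_L$. The other is on $q$ under $b$, with antecedents $w_0,\dots,w_{L-1}$ and $f_{L-1}$. But at most one waiting state is occupied. Moreover, if $f_{L-1}$ is occupied, the clock is at least $L$, so that waiting state can only be $w_L$. Neither collision can occur.

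*Step* 2. Consider the last letter of $u$ before which one of the two tokens is in the garage. Just after it, both tokens are in the second lane, and they cut $\mathbf Z/m\mathbf Z$ into two arcs of length at least $K$.

After this letter, both tokens are on the road. So the letter is a $b$ that moves one of them from $w_L$ to $g_{L-1-K}$. It is not the first $b$, which leaves the token of $q$ in the garage. By Lemma 8, the clock just before it is at least $L$.

The other token is then on some $g_y$ with $y\ge L$, or on some $f_x$ with $x\le L-2$. In the second case its new position is at most

$$L-2-\lfloor (L-2)/K\rfloor=L-1-2K.$$

So its position after the letter lies in $[0,L-1-2K]$ or in $[L,m-1]$. In both cases the two arcs have length at least $K$.

*Step* 3. From then on, as long as both arcs have positive length, a letter changes an arc of length $\delta$ into an arc of length at least $\delta-\lceil\delta/K\rceil$. It can shorten the arc only if it is a $b$ and the token at the front of the arc is in the first lane.

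Both tokens now stay on the road. The letter $a$ preserves the arcs. The letter $b$ moves a token on $f_x$ back by $\lfloor x/K\rfloor$, and fixes the tokens of the second lane. This proves the second statement.

Suppose that the front token is on $f_x$. If $\delta>x$, the arc loses at most $\lfloor x/K\rfloor\le\lceil\delta/K\rceil$. If $\delta\le x$, the rear token is in position $x-\delta$. By Lemma 8 the clock exceeds $x$, so $g_{x-\delta}$ is empty and this token is on $f_{x-\delta}$. The arc then loses

$$\lfloor x/K\rfloor-\lfloor(x-\delta)/K\rfloor\le\lceil\delta/K\rceil,$$

which proves the first statement.

The function $\delta\mapsto\delta-\lceil\delta/K\rceil$ is nondecreasing, and equals $\delta-1$ for $1\le\delta\le K$. Hence $\min(\delta,K)$ decreases by at most $1$ with each letter. Before the tokens can meet, one of the arcs must shrink to length $0$. By Steps 2 and 3, this takes at least $K$ letters $b$ that find its front token in the first lane.

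That token is in the second lane at the moment considered in Step 2, and each of these letters puts it back there. It therefore enters $f_0$ at least $K$ times. Since $b$ never moves it forward, successive entries are separated by at least $m$ letters $a$. Thus $|u|>(K-1)m$. $\square$

**3. The deformed automata: consequences.**

*3.1. The three conjectures.* It remains to choose the parameters.

COROLLARY 9. *For every $n\ge50$, there are two strongly connected synchronizing automata with $n$ states and two letters, each with a distinguished state $q$, such that*

$$\operatorname{av}(q)\ge\frac{n^{3/2}}{3\sqrt3}-O(n)\quad\text{in the first},\qquad \operatorname{me}(q)\ge\frac{n^{3/2}}{3\sqrt3}-O(n)\quad\text{in the second}.$$

PROOF. Take $K=\lfloor\sqrt{(n-2)/12}\rfloor\ge2$ and $m=n-2-4K^2$. Then $m\ge8K^2\ge2L$. Also $K=\sqrt{n/12}+O(1)$ and $m=2n/3+O(\sqrt n)$, so $Km=n^{3/2}/(3\sqrt3)+O(n)$. Both bounds of Theorem 5 are $Km-O(n)$. $\square$

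This answers the first and third questions of the introduction.

Example: take $K=3$ and $m=102$. Then $\mathcal A_+$ has $140$ states and $\operatorname{av}(q)>279$, whereas $2n-2=278$. We have not tried to minimize the number of states.

A word avoiding a set avoids each of its elements, so the second question is answered as well.

COROLLARY 10. *In the first automaton of Corollary 9, every word avoiding a set that contains $q$ has length at least $n^{3/2}/(3\sqrt3)-O(n)$. Hence the bound $O(kn)$ for avoiding $k$ states fails whenever $k=o(\sqrt n)$, and in particular for each fixed $k$.*

*3.2. Questions about the exponent.* We have not determined the order of the largest thresholds, which now lies between $n^{3/2}$ and $n^2$. In our construction the exponent has a simple origin. Sending $K$ states to $q$ creates about $K$ vacancies. To keep them at distance $K$ from one another, we need a lane of length about $K^2$, which limits $K$ to the order $\sqrt n$. This accounts for the behaviour of these examples, and is not an upper bound for other automata.

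Is $\operatorname{av}(q)=O(n^{3/2})$ in every synchronizing automaton? By Corollary 9, no smaller exponent is possible. The same question arises for $\operatorname{me}(q)$ in the strongly connected case.

*Other questions.* When $\pi$ is uniform, Proposition 3 gives a linear bound on $\operatorname{av}(q)$. Is $\operatorname{me}(q)$ also linear in that case?

More generally, Theorem 1 shows that the two thresholds of a state are infinite together. Our two deformations make them large separately. Can both be superlinear for the same state of the same synchronizing automaton?
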